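\documentclass{amsart}

\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\m}{\bm m}
\newcommand{\e}{\bm e}
\newcommand{\f}{\bm f}
\newcommand{\g}{\bm g}
\newcommand{\w}{\bm w}
\newcommand{\x}{\bm x}
\newcommand{\z}{\bm z}
\newcommand{\ba}{\bm a}
\newcommand{\bb}{\bm b}
\newcommand{\bc}{\bm c}
\newcommand{\bu}{\bm u}
\newcommand{\bv}{\bm v}
\newcommand{\CC}{\mathcal C}

\begin{document}

\title[A Short Convergence Proof for a Projection Method]{A Short Convergence Proof for a Second-order Semi-implicit Projection Method for the Landau-Lifshitz Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chen, Wang and Xie introduced a linear projection method for the Landau-Lifshitz equation, based on the second-order backward differentiation formula. They obtained an $\mathcal O(k^2+h^2)$ error bound in the discrete $H^1$ norm when the time step $k$ and the mesh size $h$ satisfy $k\le \CC h$. We give a short, self-contained proof of this theorem. An elementary inequality shows that the length of the unprojected magnetization never decreases, so the projection is always defined and is nonexpansive. One energy estimate then gives the error bound. No boundary corrector, inverse inequality or bootstrap argument is needed, and the condition $k\le\CC h$ drops out.
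\end{abstract}

\maketitle

\section{Introduction}

The Landau-Lifshitz (LL) equation \cite{LL} models the evolution of the magnetization of a ferromagnet, which is a vector field of unit length. A simple way to respect this constraint numerically is to solve a linear system at each time step and to normalize the result. The normalization is singular at the origin, and an error analysis has to keep the numerical solution away from that point.

Error estimates for projection methods go back to E and Wang \cite{EW}. Those of An, Gao and Sun \cite{AGS}, and of Gui, Li and Wang \cite{GLW} for the harmonic map flow, require a relation between the time step $k$ and the mesh size $h$. For schemes without projection, estimates free of such a relation were obtained by error splitting in \cite{Gao,YJ}, and tangent plane schemes based on backward differentiation formulas (BDF) were analyzed in \cite{AFKL}. Two recent papers treat first-order projection schemes whose unprojected solution has length at least one, a mechanism familiar from the work of Alouges \cite{Alouges}. Li, Li, Wang and Yang \cite{LLWY} consider the LL equation under grid ratio conditions. Cai and Yang \cite{CY} consider the harmonic map flow without such conditions, using a bootstrap argument.

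Our subject is the BDF2 projection method of Chen, Wang and Xie \cite{CWX}. Their main result (Theorem~2.2 in the arXiv version, to which we refer throughout) is an $\mathcal O(k^2+h^2)$ bound in the discrete $H^1$ norm for $k\le\CC h$. The proof corrects the exact solution by means of an auxiliary Poisson problem and assumes a discrete $W^{1,\infty}$ bound on the numerical solution. It then combines two energy estimates, of six terms each, with a local stability estimate for the projection, and recovers the assumed bound from an inverse inequality. Later analyses of related schemes \cite{CCWX,XW3} follow a similar plan. We are not aware of an earlier simplification for the scheme of \cite{CWX}.

In this work, we prove the theorem without any \emph{a priori} assumption on the numerical solution. There are two main points.
\begin{itemize}
\item At every grid point, the length of the unprojected solution is nondecreasing in time (Lemma~\ref{lem:length}). The projection is therefore stable for errors of any size, and nothing has to be recovered by a bootstrap.
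\item The right-hand side of the error equation is orthogonal to the extrapolated magnetization, apart from one explicit term (see \eqref{split}). The damping absorbs the orthogonal part, so only the explicit term has to be differentiated.
\end{itemize}
The proof uses only the regularity class stated in \cite{CWX}, applies to every positive damping parameter, and needs no relation between $k$ and $h$.

Several ingredients come from earlier work. The closest precedent for Lemma~\ref{lem:length} is due to Akrivis, Bartels and Palus \cite{ABP}, who proved that the length increases in a projection-free BDF2 scheme. Their proof rests on a quadratic identity, which does not apply when the extrapolation is formed from normalized vectors and the time difference from unnormalized ones, as it is here. We do use their identity for the exact solution, in \eqref{abp}. The device of differentiating the equation on the boundary, which makes the corrector unnecessary, appears in Xie and Wang \cite{XW4}. Estimates of the type of Lemma~\ref{lem:proj} are known (see the discussion in \cite{LLWY}), and our treatment of the linear system is the one used in \cite{LLWY,CY}. The splitting \eqref{split} is related to the use of tangential test functions in \cite{AFKL}. All of these facts are proved below in the form in which they are needed.

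Section~\ref{sec:main} contains the scheme, three lemmas, and the solvability and convergence theorems. Section~\ref{sec:conclusions} gives some closing comments.

\section{Main theoretical results}\label{sec:main}

Let $\Omega=[0,1]^d$ with $d\in\{1,2,3\}$, and fix $\alpha>0$ and $T>0$. For $\ba,\bv\in\mathbb R^3$ put
\[
A(\ba)\bv=-\ba\times\bv-\alpha\,\ba\times(\ba\times\bv).
\]
The matrix $A(\ba)$ is a polynomial in $\ba$, and
\begin{equation}\label{A}
\ba\cdot A(\ba)\bv=0,\qquad \bv\cdot A(\ba)\bv=\alpha|\ba\times\bv|^2 .
\end{equation}
In this notation the LL problem is
\begin{equation}\label{LL}
\m_t=A(\m)\Delta\m,\quad |\m|=1\quad\text{in }\Omega,\qquad
\partial_\nu\m=0\quad\text{on }\partial\Omega .
\end{equation}

\subsection{The grid and the fully discrete scheme}

Divide $\Omega$ into cubes of side $h=1/N$. Grid functions are defined at the centers of the cubes and take values in $\mathbb R^3$. A function on $\Omega$ is regarded as a grid function by restriction. The value of any grid function at a ghost point outside $\Omega$ is defined to be its value at the adjacent center. With this convention, $\nabla_h$ is the forward difference gradient and $\Delta_h$ is the usual $(2d+1)$-point Laplacian.

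Let $t^n=nk$. For a sequence $(\f^n)$ and a vector $\bu\ne0$, write
\[
D\f^n=\frac{3\f^n-4\f^{n-1}+\f^{n-2}}{2k},\qquad
\hat\f^n=2\f^{n-1}-\f^{n-2},\qquad P(\bu)=\frac{\bu}{|\bu|}.
\]
The scheme of \cite{CWX} is
\begin{equation}\label{scheme}
D\tilde\m_h^n=A(\hat\m_h^n)\Delta_h\tilde\m_h^n,\qquad \m_h^n=P(\tilde\m_h^n),\qquad n\ge2 .
\end{equation}
Here $\hat\m_h^n=2\m_h^{n-1}-\m_h^{n-2}$ is formed from the projected values. We take starting values that satisfy, at every grid point,
\begin{equation}\label{start}
1\le|\tilde\m_h^0|\le|\tilde\m_h^1|,\qquad \m_h^\ell=P(\tilde\m_h^\ell),\quad \ell=0,1 .
\end{equation}
This holds whenever $\tilde\m_h^\ell=\m_h^\ell$ are unit vector fields, and in particular for the exact starting values prescribed in \cite[Theorem~2.2]{CWX}. Starting values that violate \eqref{start} are covered by Remark~\ref{rem:start}.

\subsection{Notation and preliminary estimates}

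Let $\langle\f,\g\rangle=h^d\sum_{\x}\f(\x)\cdot\g(\x)$, where the sum runs over the centers, and let $\|\cdot\|_2$ be the associated norm. Summation by parts gives $\langle\f,-\Delta_h\g\rangle=\langle\nabla_h\f,\nabla_h\g\rangle$. Hence the inner product of the discrete $H^1$ norm $\|\cdot\|_{H_h^1}$ is
\begin{equation}\label{sbp}
\langle\f,\g\rangle_{H_h^1}:=\langle\f,\g\rangle+\langle\nabla_h\f,\nabla_h\g\rangle=\langle\f,\g-\Delta_h\g\rangle .
\end{equation}
For $\z\in C^1(\Omega)$, the mean value theorem and the product rule for differences give
\begin{equation}\label{product}
\|\z\|_{H_h^1}\le\CC\|\z\|_{C^1},\qquad
\|\f\times\z\|_{H_h^1}\le\CC\|\z\|_{C^1}\|\f\|_{H_h^1}.
\end{equation}

From now on, $\m_e$ is a solution of \eqref{LL} with
\begin{equation}\label{reg}
\m_e\in C^3([0,T];C^0)\cap L^\infty([0,T];C^4),
\end{equation}
and $\m_e^n=\m_e(\cdot,t^n)$. By the Arzel\`a-Ascoli theorem, $\m_e$ belongs to $C([0,T];C^3)$, and its third spatial derivatives are Lipschitz in $\x$, uniformly for all $t\in[0,T]$. The equation then gives $\m_e\in C^1([0,T];C^1)$. Constants denoted by $\CC$ do not depend on $k$, $h$ or $n$.

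The first lemma is the reason why no bootstrap is needed.

\begin{lemma}[Monotonicity of the length]\label{lem:length}
Let $\bu_0,\bu_1,\bu_2\in\mathbb R^3$ satisfy $0<|\bu_0|\le|\bu_1|$ and
\[
(3\bu_2-4\bu_1+\bu_0)\cdot\big(2P(\bu_1)-P(\bu_0)\big)=0 .
\]
Then $|\bu_2|\ge|\bu_1|$.
\end{lemma}

\begin{proof}
Write $2P(\bu_1)-P(\bu_0)=s\bv$ with $|\bv|=1$ and $s\ge1$. Put $p=P(\bu_1)\cdot\bv$ and $q=P(\bu_0)\cdot\bv$, so that $2p-q=s$. Squaring $P(\bu_0)=2P(\bu_1)-s\bv$ gives $1=4-4sp+s^2$. Hence
\[
4p=s+\frac3s\ge2\sqrt3>3,\qquad 4p-q=2p+s=\frac32\Big(s+\frac1s\Big)\ge3 ,
\]
and therefore
\[
3|\bu_2|\ge3\bu_2\cdot\bv=4p|\bu_1|-q|\bu_0|\ge\min\{4p,\,4p-q\}\,|\bu_1|\ge3|\bu_1| . \qedhere
\]
\end{proof}

Outside the open unit ball, the projection is stable with no smallness assumption.

\begin{lemma}[Stability of the projection]\label{lem:proj}
Let $\ba\in C^1(\Omega)$ with $|\ba|=1$, and let $\bu$ be a grid function with $|\bu|\ge1$. Then
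\[
\|P(\bu)-\ba\|_{H_h^1}\le\CC\|\bu-\ba\|_{H_h^1},
\]
where $\CC$ depends only on $d$ and on a bound for $\|\ba\|_{C^1}$.
\end{lemma}

\begin{proof}
The identity $|\bb-\bc|^2=(|\bb|-|\bc|)^2+|\bb||\bc|\,|P(\bb)-P(\bc)|^2$ shows that $P$ is $1$-Lipschitz on the set of vectors of length at least one. Thus $\e=P(\bu)-\ba$ and $\tilde\e=\bu-\ba$ satisfy $|\e|\le|\tilde\e|$.

Consider two adjacent centers, and mark values at the second by a prime. Let $Q$ be a rotation that takes $\ba$ to $\ba'$ through the angle between them. Then $Q-I$ has operator norm $|\ba'-\ba|\le\CC h$. Since $P$ commutes with $Q$,
\[
|\e'-Q\e|=|P(\bu')-P(Q\bu)|\le|\bu'-Q\bu|=|\tilde\e'-Q\tilde\e| .
\]
Consequently $|\e'-\e|\le|\tilde\e'-\tilde\e|+\CC h|\tilde\e|$. Divide by $h$, square and sum.
\end{proof}

The last lemma concerns the exact solution only.

\begin{lemma}[Consistency]\label{lem:cons}
Let $k\le1$ and $2\le n\le T/k$.
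\begin{enumerate}
\item[(a)] The truncation error $\bm\tau^n=D\m_e^n-A(\hat\m_e^n)\Delta_h\m_e^n$ satisfies $|\bm\tau^n|\le\CC(k^2+h^2)$ at every grid point. Moreover, $|\Delta_h\m_e^n|\le\CC$.
\item[(b)] One can write $D\m_e^n=\hat\m_e^n\times\z^n+\bm r^n$ with $\|\z^n\|_{C^1}\le\CC$ and $\|\bm r^n\|_{C^1}\le\CC k^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On a face $x_j\in\{0,1\}$, the function $\partial_j\m_e$ vanishes, and so do its temporal and tangential derivatives. Apply $\partial_j$ once to the LL equation and three times to $|\m_e|^2=1$. On the face this gives
\[
A(\m_e)\partial_j^3\m_e=0,\qquad \m_e\cdot\partial_j^3\m_e=-3\,\partial_j\m_e\cdot\partial_j^2\m_e=0 .
\]
By \eqref{A}, the first relation implies $\m_e\times\partial_j^3\m_e=0$, so $\partial_j^3\m_e=0$ on the face. The even reflection of $\m_e$ across the face therefore has a Lipschitz third derivative in $x_j$. This reflection produces exactly the ghost values, so Taylor's formula gives $|\Delta_h\m_e^n-\Delta\m_e^n|\le\CC h^2$ at all centers. Taylor's formula in time gives
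\[
|D\m_e^n-\partial_t\m_e(\cdot,t^n)|+|\m_e^n-\hat\m_e^n|\le\CC k^2 .
\]
Together with \eqref{LL}, these bounds prove (a).

(b) The decomposition holds with
\[
\z^n=\frac{D\m_e^n\times\hat\m_e^n}{|\hat\m_e^n|^2},\qquad
\bm r^n=\frac{D\m_e^n\cdot\hat\m_e^n}{|\hat\m_e^n|^2}\,\hat\m_e^n .
\]
The bound on $\z^n$ follows from $|\hat\m_e^n|\ge1$ and $\|\m_e^j-\m_e^{j-1}\|_{C^1}\le\CC k$. For unit vectors $\ba,\bb,\bc$ we have
\begin{equation}\label{abp}
(3\ba-4\bb+\bc)\cdot(2\bb-\bc)=-\tfrac32|\ba-2\bb+\bc|^2,
\end{equation}
since both sides equal $6\ba\cdot\bb-3\ba\cdot\bc+6\bb\cdot\bc-9$. Thus $D\m_e^n\cdot\hat\m_e^n=-\frac3{4k}|\bm\delta|^2$ with $\bm\delta=\m_e^n-\hat\m_e^n$. As $|\bm\delta|\le\CC k^2$ and $|\nabla\bm\delta|\le\CC k$, this function is $\mathcal O(k^2)$ in $C^1$, and so is $\bm r^n$.
\end{proof}

\subsection{Solvability and convergence}

We first check that both stages of the scheme can always be carried out.

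\begin{thm}\label{thm:solv}
For any $k$, $h$ and any values at the two previous time levels, the linear system in \eqref{scheme} has exactly one solution. Under \eqref{start}, the scheme is defined for all $n$, and at every grid point
\begin{equation}\label{bounds}
|\tilde\m_h^n|\ge1\quad(n\ge0),\qquad 1\le|\hat\m_h^n|\le3\quad(n\ge2).
\end{equation}
\end{thm}

\begin{proof}
The system is square, so it suffices to show that $\frac3{2k}\bv=A(\hat\m_h^n)\Delta_h\bv$ forces $\bv=0$. The inner product with $-\Delta_h\bv$ gives $\frac3{2k}\|\nabla_h\bv\|_2^2\le0$, by \eqref{A}. Hence $\Delta_h\bv=0$, and the equation gives $\bv=0$.

By \eqref{A} we also have $D\tilde\m_h^n\cdot\hat\m_h^n=0$. Lemma~\ref{lem:length} and induction yield $|\tilde\m_h^n|\ge|\tilde\m_h^{n-1}|\ge1$, so $\m_h^n$ is defined. The bounds on $\hat\m_h^n$ follow from the triangle inequality.
\end{proof}

The next result is the convergence theorem of \cite{CWX}, without the hypothesis $k\le\CC h$.

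\begin{thm}\label{thm:conv}
Let $\m_e$ be a solution of \eqref{LL} with the regularity \eqref{reg}. Let the starting values satisfy \eqref{start} and
\[
\|\tilde\m_h^\ell-\m_e^\ell\|_{H_h^1}\le\CC_0(k^2+h^2),\qquad\ell=0,1 .
\]
There are constants $k_0>0$ and $\CC$, depending only on $\m_e$, $\alpha$, $T$ and $\CC_0$, such that for all $k\le k_0$ and all $h$ the solution of \eqref{scheme} satisfies
\begin{equation}\label{result}
\|\m_h^n-\m_e^n\|_2+\|\nabla_h(\m_h^n-\m_e^n)\|_2\le\CC(k^2+h^2),\qquad 2\le n\le T/k .
\end{equation}
\end{thm}

\begin{proof}
Let $k\le1$. Put $\varepsilon=k^2+h^2$, $\tilde\e^n=\tilde\m_h^n-\m_e^n$ and $\e^n=\m_h^n-\m_e^n$. By \eqref{bounds} and Lemma~\ref{lem:proj},
\begin{equation}\label{proj}
\|\e^j\|_{H_h^1}\le\CC\|\tilde\e^j\|_{H_h^1},\qquad 0\le j\le T/k .
\end{equation}
It is therefore enough to estimate $\tilde\e^n$. Fix $n$ with $2\le n\le T/k$, and set
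\[
\w=\tilde\e^n-\Delta_h\tilde\e^n,\qquad
\eta=\varepsilon+\|\tilde\e^n\|_{H_h^1}+\|\tilde\e^{n-1}\|_{H_h^1}+\|\tilde\e^{n-2}\|_{H_h^1}.
\]
By \eqref{proj}, the extrapolated error $\hat\e^n=\hat\m_h^n-\hat\m_e^n$ satisfies $\|\hat\e^n\|_{H_h^1}\le\CC\eta$.

Substituting $\Delta_h\tilde\m_h^n=\Delta_h\m_e^n+\tilde\e^n-\w$ in \eqref{scheme} gives the error equation
\begin{equation}\label{error}
D\tilde\e^n+A(\hat\m_h^n)\w=\f+\g ,
\end{equation}
where, with $\z^n$ from Lemma~\ref{lem:cons}(b),
\begin{equation}\label{split}
\f=\hat\m_h^n\times\z^n-D\m_e^n,\qquad
\g=A(\hat\m_h^n)(\Delta_h\m_e^n+\tilde\e^n)-\hat\m_h^n\times\z^n .
\end{equation}
In terms of the quantities of Lemma~\ref{lem:cons},
\begin{align*}
\f&=\hat\e^n\times\z^n-\bm r^n,\\
\f+\g&=\big(A(\hat\m_h^n)-A(\hat\m_e^n)\big)\Delta_h\m_e^n+A(\hat\m_h^n)\tilde\e^n-\bm\tau^n .
\end{align*}
The first line and \eqref{product} give $\|\f\|_{H_h^1}\le\CC\eta$. Since $A$ is bounded and Lipschitz on the ball of radius $3$, the second line then gives $\|\g\|_2\le\CC\eta$. Moreover, \eqref{split} shows that $\g$ is orthogonal to $\hat\m_h^n$ at every grid point. As $|\hat\m_h^n|\ge1$, this implies
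\begin{equation}\label{tangent}
|\g\cdot\w|\le|\g|\,|\hat\m_h^n\times\w| .
\end{equation}

Now take the inner product of \eqref{error} with $\w$. By \eqref{A}, \eqref{sbp} and \eqref{tangent},
\begin{align*}
\langle D\tilde\e^n,\tilde\e^n\rangle_{H_h^1}+\alpha\|\hat\m_h^n\times\w\|_2^2
&=\langle\f,\tilde\e^n\rangle_{H_h^1}+\langle\g,\w\rangle\\
&\le\CC\eta^2+\CC\eta\|\hat\m_h^n\times\w\|_2 .
\end{align*}
Young's inequality leaves $\langle D\tilde\e^n,\tilde\e^n\rangle_{H_h^1}\le\CC\eta^2$.

To sum this inequality, put $E^n=\varepsilon^2+\|\tilde\e^n\|_{H_h^1}^2+\|2\tilde\e^n-\tilde\e^{n-1}\|_{H_h^1}^2$. Expanding the squares verifies the classical $G$-stability identity for BDF2 (see \cite{HW}),
\[
4k\langle D\tilde\e^n,\tilde\e^n\rangle_{H_h^1}=E^n-E^{n-1}+\|\tilde\e^n-2\tilde\e^{n-1}+\tilde\e^{n-2}\|_{H_h^1}^2 .
\]
Since $\eta^2\le\CC(E^n+E^{n-1})$, there is a constant $\CC_1\ge1$, independent of $k$, $h$ and $n$, with
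\begin{equation}\label{recursion}
E^n-E^{n-1}\le\CC_1k\,(E^n+E^{n-1}).
\end{equation}
For $k\le k_0:=1/(2\CC_1)$ this gives $E^n\le(1+4\CC_1k)E^{n-1}$. Hence $E^n\le e^{4\CC_1T}E^1\le\CC\varepsilon^2$, and \eqref{result} follows from \eqref{proj}.
\end{proof}

\begin{remark}[Other starting values]\label{rem:start}
Under the step-size hypotheses of \cite{CWX}, namely $k\le\CC h$ and $h$ small, condition \eqref{start} can be omitted. Assume only that the four fields $\tilde\m_h^\ell$, $\m_h^\ell$ $(\ell=0,1)$ lie within $\CC_0\varepsilon$ of $\m_e^\ell$ in $H_h^1$. The derivation of \eqref{recursion} at step $n$ remains valid, with a larger fixed constant, provided that
\begin{equation}\label{weak}
|\tilde\m_h^j|\ge\tfrac12\quad(2\le j<n),\qquad \tfrac12\le|\hat\m_h^n|\le3 .
\end{equation}
Indeed, the Lipschitz constant of $P$ and the right-hand side of \eqref{tangent} are at most doubled, and for $j=0,1$ the bound $\|\e^j\|_{H_h^1}\le\CC_0\varepsilon$ replaces \eqref{proj}. Now $\max|\bv|\le h^{-d/2}\|\bv\|_2$ for every grid function $\bv$, and $h^{-d/2}\varepsilon\le\CC h^{1/2}$. For small $h$ this gives \eqref{weak} at $n=2$. If \eqref{weak} holds up to step $n$, then $E^j\le\CC\varepsilon^2$ for $1\le j\le n$, with $\CC$ independent of $n$. So $\tilde\e^j$, and hence $\e^j$, is uniformly $\mathcal O(h^{1/2})$ for $j\le n$, which gives \eqref{weak} at step $n+1$. Thus \eqref{result} holds by induction.
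\end{remark}

\begin{remark}[Role of the damping]
Young's inequality introduces a factor $1/\alpha$, so our constants are not uniform as $\alpha\to0$. The theorem of \cite{CWX} is also stated for fixed $\alpha>0$, but its proof discards the damping term. It relies instead on $\|\nabla_h\bm\tau^n\|_2=\mathcal O(k^2+h^2)$, for which a direct Taylor expansion needs one more spatial derivative than \eqref{reg} provides. The proof above does not use this bound.
\end{remark}

\section{Conclusions}\label{sec:conclusions}

When the BDF2 projection method of \cite{CWX} is started from unit vector fields, its unprojected solution never enters the open unit ball. With this fact, second-order convergence in the discrete $H^1$ norm follows from one energy estimate, for all time steps below a threshold that is independent of the mesh. This is consistent with the experiments in \cite[Section~3]{CWX}, where no step-size restriction was observed. Since the scheme is unchanged, we report no new computations.

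\begin{thebibliography}{99}

\bibitem{ABP}
G.~Akrivis, S.~Bartels, and C.~Palus, \emph{Quadratic constraint consistency in the projection-free approximation of harmonic maps and bending isometries}, Math. Comp. \textbf{94} (2025), no.~355; arXiv:2310.00381.

\bibitem{AFKL}
G.~Akrivis, M.~Feischl, B.~Kov\'acs, and C.~Lubich, \emph{Higher-order linearly implicit full discretization of the Landau-Lifshitz-Gilbert equation}, Math. Comp. \textbf{90} (2021), 995--1038.

\bibitem{Alouges}
F.~Alouges, \emph{A new algorithm for computing liquid crystal stable configurations: the harmonic mapping case}, SIAM J. Numer. Anal. \textbf{34} (1997), 1708--1726.

\bibitem{AGS}
R.~An, H.~Gao, and W.~Sun, \emph{Optimal error analysis of Euler and Crank-Nicolson projection finite difference schemes for Landau-Lifshitz equation}, SIAM J. Numer. Anal. \textbf{59} (2021), 1639--1662.

\bibitem{CCWX}
Y.~Cai, J.~Chen, C.~Wang, and C.~Xie, \emph{Convergence analysis of a second-order accurate, linear numerical scheme for the Landau-Lifshitz equation with large damping parameters}, arXiv:2111.07537 (2021).

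\bibitem{CY}
Y.~Cai and X.~Yang, \emph{Unconditional optimal error estimates and energy stability for a linearly implicit mass-lumped projection finite element method for the harmonic map flow}, arXiv:2607.02179 (2026).

\bibitem{CWX}
J.~Chen, C.~Wang, and C.~Xie, \emph{Convergence analysis of a second-order semi-implicit projection method for Landau-Lifshitz equation}, Appl. Numer. Math. \textbf{168} (2021), 55--74; arXiv:1902.09740.

\bibitem{EW}
W.~E and X.-P.~Wang, \emph{Numerical methods for the Landau-Lifshitz equation}, SIAM J. Numer. Anal. \textbf{38} (2000), 1647--1665.

\bibitem{Gao}
H.~Gao, \emph{Optimal error estimates of a linearized backward Euler FEM for the Landau-Lifshitz equation}, SIAM J. Numer. Anal. \textbf{52} (2014), 2574--2593.

\bibitem{GLW}
X.~Gui, B.~Li, and J.~Wang, \emph{Convergence of renormalized finite element methods for heat flow of harmonic maps}, SIAM J. Numer. Anal. \textbf{60} (2022), 312--338.

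\bibitem{HW}
E.~Hairer and G.~Wanner, \emph{Solving Ordinary Differential Equations II: Stiff and Differential-Algebraic Problems}, 2nd ed., Springer, Berlin, 1996.

\bibitem{LL}
L.~Landau and E.~Lifshitz, \emph{On the theory of the dispersion of magnetic permeability in ferromagnetic bodies}, Phys. Z. Sowjetunion \textbf{8} (1935), 153--169.

\bibitem{LLWY}
B.~Li, X.~Li, C.~Wang, and J.~Yang, \emph{Stability and error analysis of fully discrete original energy-dissipative and length-preserving scheme for the Landau-Lifshitz-Gilbert equation}, arXiv:2602.07571 (2026).

\bibitem{XW3}
C.~Xie and C.~Wang, \emph{Convergence analysis of a third order semi-implicit projection method for Landau-Lifshitz-Gilbert equation}, arXiv:2511.09589 (2025).

\bibitem{XW4}
C.~Xie and C.~Wang, \emph{Error analysis of third-order in time and fourth-order linear finite difference scheme for Landau-Lifshitz-Gilbert equation under large damping parameters}, arXiv:2510.25172 (2025).

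\bibitem{YJ}
Y.-B.~Yang and Y.-L.~Jiang, \emph{Unconditional optimal error estimates of linearized second-order BDF Galerkin FEMs for the Landau-Lifshitz equation}, Appl. Numer. Math. \textbf{159} (2021), 21--45.

\end{thebibliography}

\end{document}
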